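\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[On Gongyo's reduction of the non-vanishing conjecture]
{A short proof of Gongyo's reduction of the non-vanishing conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{note}[thm]{Notation}
\newtheorem{case}{Case}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof that non-vanishing for klt pairs with rational
boundary implies non-vanishing for log canonical pairs with real boundary.
Apart from the two ACC statements assumed in Gongyo's theorem, the proof
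needs only adjunction and the results of Birkar--Cascini--Hacon--McKernan
on klt pairs.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are projective and defined over $\mathbb{C}$. Our terminology
is that of \cite{KM} and \cite{BCHM}. The subject of this note is the
following statement, in which $\mathbb{K}$ stands for $\Q$ or $\R$.

\begin{conj}[Non-vanishing]\label{nv}
Let $(X,\Delta)$ be an lc pair whose boundary has coefficients in
$\mathbb{K}$. If $K_X+\Delta$ is pseudo-effective, then it is
$\mathbb{K}$-linearly equivalent to an effective $\mathbb{K}$-divisor.
\end{conj}

Gongyo \cite[Theorem 1.5]{G} reduced the lc case with $\mathbb{K}=\R$ to
the klt case with $\mathbb{K}=\Q$. He assumed abundance in lower dimensions
and the next two statements. Both of these are now theorems of
Hacon--McKernan--Xu \cite[Theorems 1.5 and 1.1]{HMX}.

\begin{hyp}[Global ACC in dimension $d$]\label{gacc}
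Every DCC set $I\subset[0,1]$ has a finite subset $I_0$ with the following
property. If a $d$-dimensional lc pair $(X,\Delta)$ with
$K_X+\Delta\equiv0$ has its coefficients in $I$, then it has its
coefficients in $I_0$.
\end{hyp}

\begin{hyp}[ACC for lc thresholds in dimension $d$]\label{acc}
Fix a DCC set $I\subset[0,1]$ and a finite set $J\subset\R_{\geq0}$. Let
$(X,\Delta)$ range over the $d$-dimensional lc pairs with coefficients in
$I$, and $D$ over the $\R$-Cartier divisors on $X$ with coefficients in
$J$. Then the numbers $\lct(X,\Delta;D)$ form an ACC set.
\end{hyp}

We prove Gongyo's theorem in the following form, which omits his assumption
on abundance.

\begin{thm}\label{main}
Assume Hypotheses \ref{gacc} and \ref{acc} in dimension $\leq n$. If
Conjecture \ref{nv} holds for $n$-dimensional klt pairs with
$\mathbb{K}=\Q$, then it holds for lc pairs of dimension $\leq n$ with
$\mathbb{K}=\R$.
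\end{thm}

The statement is known. Hashizume \cite[Theorem 1.4]{H1} removed the
abundance assumption and reduced Conjecture \ref{nv} to smooth varieties
without boundary. Lazi\'c--Meng \cite[Theorem 1.1]{LM} refined his result
for uniruled pairs. The recent preprints \cite{O} and \cite{HJL} present
proofs of non-vanishing and abundance in all dimensions. These are much
longer arguments, and we use nothing from them.

The proofs in \cite{G}, \cite{H1} and \cite{LM} share an idea of
Demailly--Hacon--P\u{a}un \cite[Proposition 8.7]{DHP}. One lowers $\Delta$
slightly, runs an MMP $X\dashrightarrow Y$ to a Mori fiber space $Y\to Z$,
and deduces from the ACC statements that the transform of $K_X+\Delta$ is
lc and trivial over $Z$. The difficulty is that this map is not known to be
$(K_X+\Delta)$-non-positive \cite[Remark 3.4]{G}, so sections cannot simply
be lifted from $Y$ to $X$. All three papers get around it by constructing
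minimal models of lc pairs. Gongyo uses Birkar's existence theorem and
relative abundance, and he treats real klt boundaries separately by the
canonical bundle formula. Hashizume builds a minimal model of $(X,\Delta)$
from an infinite sequence of perturbed pairs, using the Nakayama--Zariski
decomposition and Birkar's existence and termination theorems.
Lazi\'c--Meng use Hashizume's theorem in lower dimensions, the existence of
minimal models for pairs with a weak Zariski decomposition, and the
canonical bundle formula.

We instead repair the map directly. Only finitely many divisors of $X$ have
smaller discrepancy on $Y$ than on $X$, and we extract them from $Y$. The
resulting variety is still of Fano type over $Z$, so one klt MMP with big
boundary gives the fibration we need (Lemma \ref{extract}). Real
coefficients are handled by linear algebra and need no separate case. In
particular the proof uses no existence or termination theorem for lc pairs,
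no Zariski decomposition, no abundance theorem beyond the base point free
theorem, and no canonical bundle formula.

Several ingredients are borrowed. Lemma \ref{mori} is a variant of
\cite[Proposition 8.7]{DHP} and \cite[Lemma 3.1]{G}, which we prove by
their method. The closest precedent for Lemma \ref{extract} is
\cite[proof of Theorem 1.2, Step 1]{H2}. There, for varieties of
Calabi--Yau type, a relation like \eqref{F} below is reached by two MMPs
over $Y$, and a theorem on good minimal models of lc pairs is then applied.
Running an arbitrary MMP as a klt one is a standard device for varieties of
Fano type (cf.~\cite{PS}, \cite[Corollary 1.3.2]{BCHM}). Approximating a
boundary inside the smallest rational affine space containing it is
familiar from Shokurov's polytope arguments.

Section \ref{tools} states the results we quote, and Section \ref{proof}
proves Theorem \ref{main}. In Section \ref{further}, which is not needed
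for Theorem \ref{main}, we add the canonical bundle formula and recover
Hashizume's reduction to smooth varieties and Gongyo's theorem on
rationally connected varieties.

\begin{note}
Divisors have real coefficients unless we say otherwise. A divisor is
\emph{$\R$-effective} if it is $\R$-linearly equivalent to an effective
one. We write $D\sim_{\R,Z}D'$ if $D-D'$ is $\R$-linearly equivalent to the
pull-back of an $\R$-Cartier divisor on $Z$. A \emph{birational
contraction} $X\dashrightarrow Y$ is a birational map whose inverse
contracts no divisor, and $D^Y$ is the push-forward of $D$ under it. If $D$
is pseudo-effective and $Y$ is $\Q$-factorial, then $D^Y$ is
pseudo-effective. Discrepancies are normalized so that
$a(E,X,\Delta)=-\operatorname{mult}_E\Delta$ for a prime divisor $E$ on
$X$.
\end{note}

\section{On klt pairs after Birkar--Cascini--Hacon--McKernan}\label{tools}

We need three results from \cite{BCHM}, namely Corollary 1.3.3, Corollary
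1.4.3, and Corollary 1.4.2 combined with Corollary 3.9.2.

\begin{thm}\label{bchm}
Let $(X,B)$ be a $\Q$-factorial klt pair.
\begin{enumerate}
\item If $K_X+B$ is not pseudo-effective, then some $(K_X+B)$-MMP
$X\dashrightarrow Y$ ends with a Mori fiber space $Y\to Z$ of the
$\Q$-factorial klt pair $(Y,B^Y)$. That is, $Y\to Z$ contracts a
$(K_Y+B^Y)$-negative extremal ray and $\dim Z<\dim Y$.
\item Let $\mathcal{E}$ be a finite set of exceptional prime divisors over
$X$ with $a(E,X,B)\leq0$ for all $E\in\mathcal{E}$. Then there is a
birational morphism $X'\to X$ from a normal $\Q$-factorial variety whose
exceptional divisors are exactly the members of $\mathcal{E}$.
\item Let $X\to Z$ be a surjective morphism. If $B$ is big and $K_X+B$ is
pseudo-effective over $Z$, then some $(K_X+B)$-MMP over $Z$ ends with a
model on which the transform of $K_X+B$ is semi-ample over $Z$.
\end{enumerate}
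\end{thm}

\begin{rem}\label{std}
We also use three standard facts.
\begin{enumerate}
\item Let $p:W\to X$ be a log resolution of an lc pair $(X,\Delta)$. Write
$K_W+\Delta_W=p^*(K_X+\Delta)+R$, where $\Delta_W$ and $R$ are effective
with no common component. Then $(W,\Delta_W)$ is log smooth and lc, and it
is klt if $(X,\Delta)$ is. As $R$ is effective and exceptional, Conjecture
\ref{nv} for $(W,\Delta_W)$ implies it for $(X,\Delta)$.

\item (Adjunction, see \cite[Section 14]{F}.) Let $(X,\Delta)$ be lc and
let $T$ be the normalization of a component of $\lfloor\Delta\rfloor$. Then
$(K_X+\Delta)|_T\sim_\R K_T+\Delta_T$, where $\Delta_T\geq0$ and
$(T,\Delta_T)$ is lc.

\item Let $h:V\to Z$ be a surjective morphism of normal varieties and $L$
an $\R$-Cartier divisor on $Z$. Then $L$ is pseudo-effective
(resp.~$\R$-effective) if and only if $h^*L$ is.

Only the ``if'' part with $\dim Z>0$ needs an argument. Write
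$h^*L+\epsilon_mA\sim_\R G_m\geq0$, with $A$ ample and $\epsilon_m\to0$
(resp.~$\epsilon_m=0$). A very general complete intersection $V'\subset V$
of dimension $\dim Z$ is generically finite over $Z$, say of degree $e$,
and lies in no $\Supp G_m$. Hence
$eL+\epsilon_mh_*(A|_{V'})\sim_\R h_*(G_m|_{V'})\geq0$. The claim follows
because $h_*(A|_{V'})$ is bounded above by a Cartier divisor.
\end{enumerate}
\end{rem}

\section{Proof of Theorem \ref{main}}\label{proof}

The ACC statements enter only through the first lemma. It will be important
that $B\leq\Delta$ is not required.

\begin{lem}\label{mori}
Assume Hypotheses \ref{gacc} and \ref{acc} in dimension $\leq n$. Let
$(X,\Delta)$ be a log smooth lc pair of dimension $\leq n$ with
$K_X+\Delta$ pseudo-effective. Then there is $t\in(0,1)$ with the following
property. Suppose that $B\geq t\Delta$, that $(X,B)$ is klt, and that
$K_X+B$ is not pseudo-effective. Let $X\dashrightarrow Y\to Z$ be as in
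Theorem \ref{bchm}(1). Then $(Y,\Delta^Y)$ is lc and
$K_Y+\Delta^Y\equiv_Z0$.
\end{lem}

\begin{proof}
Consider any $t\in(0,1)$ and any such $B$ and $Y\to Z$. Let $C$ be a curve
spanning the contracted ray. Curves in this ray cover $Y$, so
pseudo-effective divisors are non-negative on $C$. Therefore
\[
(K_Y+t\Delta^Y)\cdot C\leq(K_Y+B^Y)\cdot C<0\leq(K_Y+\Delta^Y)\cdot C.
\]
Thus $\Delta^Y\cdot C>0$, and $K_Y+u\Delta^Y\equiv_Z0$ for a unique
$u\in(t,1]$.

The number $\lct(Y,0;\Delta^Y)$ is at least $t$. By Hypothesis \ref{acc} it
lies in an ACC set depending only on $n$ and the coefficients of $\Delta$.
That set misses $[t,1)$ when $t$ is close to $1$. For such $t$ the pair
$(Y,\Delta^Y)$ is lc.

Then, for a general fiber $G$ of $Y\to Z$, the pair $(G,u\Delta^Y|_G)$ is
lc with numerically trivial log canonical divisor. Its boundary is
non-zero, and its coefficients have the form $u\delta$, where $\delta$ is
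one of the finitely many non-zero coefficients of $\Delta$. Suppose that
$u<1$ occurred for $t$ arbitrarily close to $1$. We would get a strictly
increasing sequence $u_1<u_2<\cdots$ of such values. The numbers
$u_i\delta$ form a DCC set, and infinitely many of them appear as
coefficients of the pairs above. This contradicts Hypothesis \ref{gacc}.
Hence $u=1$ once $t$ is close enough to $1$.
\end{proof}

The second lemma replaces $Y$ by a model from which sections do lift to
$X$.

\begin{lem}\label{extract}
Let $(X,\Delta)$ be an lc pair with $K_X+\Delta$ pseudo-effective. Let
$X\dashrightarrow Y$ be a birational contraction, and let $f:Y\to Z$ be a
Mori fiber space of some $\Q$-factorial klt pair $(Y,B_Y)$. Suppose that
$(Y,\Delta^Y)$ is lc and $K_Y+\Delta^Y\equiv_Z0$. Then there are a
birational contraction $X\dashrightarrow X''$ and surjective morphisms of
normal varieties $X''\xrightarrow{g}Z''\to Z$ with connected fibers such
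that, for $\Delta''=\Delta^{X''}$:
\begin{enumerate}
\item $(X'',\Delta'')$ is lc and $K_{X''}+\Delta''\sim_\R g^*L$, where $L$
is a pseudo-effective $\R$-Cartier divisor on $Z''$ which is ample over
$Z$;
\item over a dense open subset of $Z$, the maps $X''\dashrightarrow Y$ and
$Z''\to Z$ are isomorphisms identifying $g$ with $f$;
\item $a(E,X,\Delta)\leq a(E,X'',\Delta'')$ for every prime divisor $E$ on
$X$;
\item if $L$ is $\R$-effective, then so is $K_X+\Delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal{E}$ be the set of prime divisors $E$ on $X$ such that
\[
a(E,Y,\Delta^Y)<a(E,X,\Delta).
\]
Its members are contracted by $X\dashrightarrow Y$, so it is finite. As
$\Delta\geq0$, they satisfy $a(E,Y,\Delta^Y)<0$.

The divisor $K_Y+\Delta^Y$ is a real combination of $f$-numerically trivial
Cartier divisors, so $K_Y+\Delta^Y\sim_{\R,Z}0$ by the contraction theorem
\cite[Theorem 3.7(4)]{KM}. Choose a general effective ample divisor
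$H\sim_{\R,Z}-(K_Y+B_Y)$ such that $(Y,B_Y+H)$ is klt, and put
\[
\Theta=(1-s)\Delta^Y+s(B_Y+H),\qquad 0<s\ll1.
\]
Then $(Y,\Theta)$ is klt, $\Theta$ is big, $K_Y+\Theta\sim_{\R,Z}0$, and
$a(E,Y,\Theta)<0$ for all $E\in\mathcal{E}$. By Theorem \ref{bchm}(2) there
is a birational morphism $\pi:X'\to Y$, with $X'$ $\Q$-factorial, which
extracts exactly $\mathcal{E}$. The map $X\dashrightarrow X'$ is still a
birational contraction. With $\Delta'=\Delta^{X'}$ we have
\begin{equation}\label{F}
K_{X'}+\Delta'+F=\pi^*(K_Y+\Delta^Y)\sim_{\R,Z}0,
\end{equation}
where
\[
F=\sum_{E\in\mathcal{E}}\bigl(a(E,X,\Delta)-a(E,Y,\Delta^Y)\bigr)E\geq0.
\]

By \eqref{F}, every discrepancy of $(X',\Delta')$ is at least the
corresponding one of $(Y,\Delta^Y)$. Hence $(X',\Delta')$ is lc, and
\begin{equation}\label{disc}
a(E,X,\Delta)\leq a(E,X',\Delta')
\quad\text{for every prime divisor $E$ on $X$.}
\end{equation}
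Indeed, for $E\notin\mathcal{E}$ this follows from the definition of
$\mathcal{E}$, and for $E\in\mathcal{E}$ equality holds because $E$ is a
divisor on $X'$. Moreover $K_{X'}+\Delta'$ is pseudo-effective, so by
\eqref{F} the restriction of $-F$ to a very general fiber of $X'\to Z$ is
pseudo-effective. As $F\geq0$, no component of $F$ dominates $Z$. Let
$U\subset Z$ be the complement of the image of $\Supp F$.

Now write $K_{X'}+\Theta'=\pi^*(K_Y+\Theta)$. The divisor $\Theta'$ is
effective and contains every member of $\mathcal{E}$ with positive
coefficient. So its support contains those of $F$ and $\pi^*\Theta$, and
for small $\eta>0$ we have
\[
\eta\,\pi^*\Theta\leq\Omega:=\Theta'-\eta F\leq\Theta'.
\]
Thus $(X',\Omega)$ is klt, $\Omega$ is big, and
\[
K_{X'}+\Omega\sim_{\R,Z}-\eta F\sim_{\R,Z}\eta(K_{X'}+\Delta').
\]
Theorem \ref{bchm}(3) gives a $(K_{X'}+\Omega)$-MMP
$X'\dashrightarrow X''$ over $Z$. By the last formula it is also a
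$(K_{X'}+\Delta')$-MMP, and $K_{X''}+\Delta''$ is semi-ample over $Z$. Let
$g:X''\to Z''$ be the associated fibration over $Z$. Then
$K_{X''}+\Delta''\sim_\R g^*L$ with $L$ ample over $Z$, and $L$ is
pseudo-effective by Remark \ref{std}(3). The discrepancies of
$(X',\Delta')$ do not decrease along this MMP \cite[Lemma 3.38]{KM}.
Together with \eqref{disc}, this proves (1) and (3).

Since $Y$ is $\Q$-factorial, the exceptional locus of $\pi$ is $\Supp F$,
so $\pi$ is an isomorphism over $U$. Over $U$ the divisor $K_{X'}+\Delta'$
is relatively trivial. So the MMP changes nothing there, and $g$ contracts
the whole fibers of $X''\to Z$. This proves (2).

Finally, let $p:W\to X$ and $q:W\to X''$ be a common resolution. Summing
over the prime divisors $E$ on $X$, we have
\[
K_X+\Delta=p_*q^*(K_{X''}+\Delta'')
+\sum_E\bigl(a(E,X'',\Delta'')-a(E,X,\Delta)\bigr)E.
\]
The sum is effective by (3), and (4) follows.
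\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By taking products with abelian varieties, we see that the assumed klt
non-vanishing holds in every dimension $\leq n$. Let $(X,\Delta)$ be an lc
pair of dimension $\leq n$ with $K_X+\Delta$ pseudo-effective. We prove
that $K_X+\Delta$ is $\R$-effective by induction on $\dim X$, the case of a
point being trivial. By Remark \ref{std}(1) we may assume that $(X,\Delta)$
is log smooth. Put $S=\lfloor\Delta\rfloor$, which may be zero, and take
$t$ from Lemma \ref{mori}.

In the real vector space spanned by the components of $\Delta$, let
$\mathcal{V}$ be the smallest affine subspace defined over $\Q$ that
contains $\Delta$. Every member of $\mathcal{V}$ has coefficient $1$ along
each component of $S$. Rational points are dense in $\mathcal{V}$, so we
can write $\Delta$ as a convex combination $\sum_jr_j\Delta_j$ of
$\Q$-divisors $\Delta_j\in\mathcal{V}$ as close to $\Delta$ as we wish. If
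they are close enough and $\epsilon>0$ is a small rational number, then the
$\Q$-divisors
\[
B_j=\Delta_j-\epsilon S
\]
satisfy $B_j\geq t\Delta$ and $\lfloor B_j\rfloor=0$. In particular each
$(X,B_j)$ is klt.

\begin{case}
Every $K_X+B_j$ is pseudo-effective.
\end{case}

By assumption each $K_X+B_j$ is then $\R$-effective. Hence so is
\[
K_X+\Delta=\sum_jr_j(K_X+B_j)+\epsilon S.
\]

\begin{case}
Some $K_X+B_j$ is not pseudo-effective.
\end{case}

Apply Theorem \ref{bchm}(1) to $(X,B_j)$ to get $X\dashrightarrow Y\to Z$,
and let $C$ be a curve contracted by $Y\to Z$. By Lemma \ref{mori}, the
pair $(Y,\Delta^Y)$ is lc and $K_Y+\Delta^Y\equiv_Z0$. The condition
$(K_Y+\Gamma^Y)\cdot C=0$ is an affine linear equation in $\Gamma$ with
rational coefficients. It holds for $\Gamma=\Delta$, hence on all of
$\mathcal{V}$, and in particular for $\Gamma=\Delta_j$. Therefore
\[
\epsilon S^Y\cdot C=-(K_Y+B_j^Y)\cdot C>0.
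\]
So some component of $S^Y$ is ample over $Z$. It dominates $Z$, because
$\dim Z<\dim Y$.

Take $g:X''\to Z''$ and $L$ from Lemma \ref{extract}. By part (2) of that
lemma, a component of $\lfloor\Delta''\rfloor$ dominates $Z''$. Let $T$ be
its normalization and $h:T\to Z''$ the induced surjection. Adjunction gives
an lc pair $(T,\Delta_T)$ with
\[
K_T+\Delta_T\sim_\R h^*L.
\]
This divisor is pseudo-effective since $L$ is. As $\dim T=\dim X-1$, it is
$\R$-effective by induction. Then $L$ is $\R$-effective by Remark
\ref{std}(3), and so is $K_X+\Delta$ by Lemma \ref{extract}(4).
\end{proof}

\section{Smooth varieties and rationally connected varieties}\label{further}

The same two lemmas also give the non-vanishing assertion of
\cite[Theorem 1.4]{H1}, as well as \cite[Theorem 4.1]{G}. As in those
papers, we now use Ambro's canonical bundle formula
(\cite[Theorem 0.2]{A}, and \cite[Theorem 3.1]{FG} for real coefficients).
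It says the following. If $(X,\Delta)$ is klt, $g:X\to Z$ is a surjective
morphism with connected fibers onto a normal variety, and
$K_X+\Delta\sim_\R g^*L$, then $L\sim_\R K_Z+\Gamma$ for some klt pair
$(Z,\Gamma)$.

\begin{thm}[Hashizume, Gongyo]
Assume Hypotheses \ref{gacc} and \ref{acc} in dimension $\leq n$.
\begin{enumerate}
\item If Conjecture \ref{nv} holds for smooth $n$-folds with $\Delta=0$,
then it holds for all lc pairs of dimension $\leq n$.
\item Conjecture \ref{nv} holds for klt pairs $(X,\Delta)$ with $X$
rationally connected of dimension $\leq n$.
\end{enumerate}
\end{thm}

\begin{proof}
An $\R$-effective $\Q$-divisor is $\Q$-linearly equivalent to an effective
one, since a non-empty rational polyhedron has a rational point. In view of
this and Theorem \ref{main}, it suffices in both parts to treat klt pairs
with $\mathbb{K}=\R$. We may take $(X,\Delta)$ log smooth, and we use
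induction on $\dim X$.

Suppose that $K_X$ is pseudo-effective. In (1), the assumption applied to
the product of $X$ with an abelian variety shows that $K_X$, and hence
$K_X+\Delta$, is $\R$-effective. In (2), $X$ is a point.

Otherwise, after scaling $\Delta$ down, we may assume that $K_X+s\Delta$ is
not pseudo-effective for any $s<1$. Lemma \ref{mori} with $B=t\Delta$ gives
$X\dashrightarrow Y\to Z$ satisfying the assumptions of Lemma
\ref{extract}. Replacing $(X,\Delta)$ as in Remark \ref{std}(1) does not
change $\Delta^Y$, so we may assume that $X\to Y$ is a morphism. Apply
Lemma \ref{extract}, and let $p:W\to X$ and $q:W\to X''$ be a common
resolution. Put
\[
N=p^*(K_X+\Delta)-q^*(K_{X''}+\Delta'').
\]
Then $p_*N\geq0$ by Lemma \ref{extract}(3). Also $-N$ is $p$-nef, because
$p$ is a morphism over $Z$ and $K_{X''}+\Delta''$ is nef over $Z$. The
negativity lemma \cite[Lemma 3.39]{KM} gives $N\geq0$, so $(X'',\Delta'')$
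is klt. Hence the pseudo-effective divisor $L$ is $\R$-linearly equivalent
to $K_{Z''}+\Gamma$ for a klt pair $(Z'',\Gamma)$. We have
$\dim Z''<\dim X$, and $Z''$ is rationally connected if $X$ is. By
induction $L$ is $\R$-effective, and Lemma \ref{extract}(4) finishes the
proof.
\end{proof}

\begin{thebibliography}{BCHM}

\bibitem[A]{A}
F.~Ambro, The moduli b-divisor of an lc-trivial fibration,
Compos. Math. \textbf{141} (2005), 385--403.

\bibitem[BCHM]{BCHM}
C.~Birkar, P.~Cascini, C.~D.~Hacon and J.~McKernan, Existence of minimal
models for varieties of log general type,
J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[DHP]{DHP}
J.-P.~Demailly, C.~D.~Hacon and M.~P\u{a}un, Extension theorems,
non-vanishing and the existence of good minimal models,
Acta Math. \textbf{210} (2013), 203--259.

\bibitem[F]{F}
O.~Fujino, Fundamental theorems for the log minimal model program,
Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 727--789.

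\bibitem[FG]{FG}
O.~Fujino and Y.~Gongyo, On canonical bundle formulas and subadjunctions,
Michigan Math. J. \textbf{61} (2012), 255--264.

\bibitem[G]{G}
Y.~Gongyo, Remarks on the non-vanishing conjecture,
Adv. Stud. Pure Math. \textbf{65} (2015), 107--116.

\bibitem[HMX]{HMX}
C.~D.~Hacon, J.~McKernan and C.~Xu, ACC for log canonical thresholds,
Ann. of Math. (2) \textbf{180} (2014), 523--571.

\bibitem[H1]{H1}
K.~Hashizume, On the non-vanishing conjecture and existence of log minimal
models, Publ. Res. Inst. Math. Sci. \textbf{54} (2018), 89--104.

\bibitem[H2]{H2}
K.~Hashizume, Non-vanishing theorem for lc pairs admitting a Calabi--Yau
pair, arXiv:1708.01851.

\bibitem[HJL]{HJL}
Z.~Hu, Y.~Ji and K.~Liu, Log abundance via pluricanonical nonvanishing,
preprint (2026), arXiv:2612.25116.

\bibitem[KM]{KM}
J.~Koll\'ar and S.~Mori, \textit{Birational geometry of algebraic
varieties}, Cambridge Tracts in Math. \textbf{134}, 1998.

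\bibitem[LM]{LM}
V.~Lazi\'c and F.~Meng, On Nonvanishing for uniruled log canonical pairs,
Electron. Res. Arch. \textbf{29} (2021), 3297--3308.

\bibitem[O]{O}
OpenAI, Log abundance in characteristic zero, preprint (2026),
\texttt{github.com/openai/math}.

\bibitem[PS]{PS}
Yu.~G.~Prokhorov and V.~V.~Shokurov, Towards the second main theorem on
complements, J. Algebraic Geom. \textbf{18} (2009), 151--199.

\end{thebibliography}
\end{document}
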